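\documentclass[reqno,12pt]{article}
\usepackage[a4paper,textwidth=440pt,textheight=660pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}
\def\fa{\mathfrak a}\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fl{\mathfrak l}
\def\fn{\mathfrak n}\def\fp{\mathfrak p}\def\fq{\mathfrak q}\def\fu{\mathfrak u}
\def\bA{\mathbf A}\def\bG{\mathbf G}\def\bH{\mathbf H}\def\bL{\mathbf L}
\def\bM{\mathbf M}\def\bN{\mathbf N}\def\bP{\mathbf P}\def\bS{\mathbf S}
\def\bT{\mathbf T}\def\bU{\mathbf U}\def\bV{\mathbf V}\def\bW{\mathbf W}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cH{\mathcal H}\def\cM{\mathcal M}
\def\Pmax{\mathcal P_{\max}}
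\def\wt{\operatorname{wt}}\def\Ad{\operatorname{Ad}}\def\ad{\operatorname{ad}}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}\def\SO{\mathrm{SO}}
\def\inp#1#2{\langle #1,#2\rangle}

\title{Convergence of cuspidal integrals on spherical spaces over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=G/H$ be a unimodular spherical space over a local field of characteristic zero. We extend the notion of $\fh$-compatibility to this setting. For quasi-split $G$ we prove that the cuspidal integral attached to a parabolic subgroup converges absolutely on the Harish-Chandra Schwartz space of $X$ if and only if the subgroup contains an $\fh$-compatible minimal parabolic subgroup. For arbitrary $G$ we determine all minimal parabolic subgroups for which the integrals converge and the Harish-Chandra transform has polynomial growth. Such subgroups always exist.
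\end{abstract}

\section*{Introduction}

The subject of this article is the convergence of the cuspidal integrals
\begin{equation}\tag{I.1}\label{e:int}
\int_{U/(U\cap H)}\phi(u\cdot H)\,du
\end{equation}
on a homogeneous space $X=G/H$ of a reductive group. Here $U$ is the unipotent radical of a parabolic subgroup $Q$, the measure is $U$-invariant, and $\phi$ lies in the Harish-Chandra Schwartz space $\cC(X)$. We call $Q$ \emph{convergent} if \eqref{e:int} converges absolutely for every such $\phi$. To define cusp forms by the vanishing of these integrals, one has to know the convergent parabolic subgroups.

The integrals that define cusp forms on a reductive group converge by a theorem of Harish-Chandra \cite{HC}. On a real symmetric space the answer depends on the position of $Q$ relative to $H$. Real hyperbolic spaces were treated by Andersen, Flensted-Jensen and Schlichtkrull \cite{AFS}. Van den Ban and Kuit \cite{BK} introduced a condition on minimal parabolic subgroups, called $\fh$-compatibility, and showed that it implies convergence in split rank one. Van den Ban, Kuit and Schlichtkrull \cite[Thm.~3.1]{BKS} proved that for
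$$X_n=\SL(n,\R)/\mathrm S\big(\GL(n-1,\R)\times\GL(1,\R)\big)$$
a minimal parabolic subgroup is convergent exactly when it is $\fh$-compatible. In split rank two, Flensted-Jensen and Kuit \cite{FK} considered the parabolic subgroups with $QH$ open. They found convergence for $\SL(3,\R)/\SO(1,2)_e$ and $\SL(3,\C)/\mathrm{SU}(1,2)$, and divergence for the minimal ones in the case of $\SL(3,\mathbb H)/\mathrm{Sp}(1,2)$.

Our purpose is to extend the classification of \cite{BKS} from the family $X_n$ to spherical spaces, and from minimal to arbitrary parabolic subgroups. The ground field may be real, complex or $p$-adic. We assume only that $X$ is unimodular and that a minimal parabolic subgroup has finitely many orbits on it. In particular, $H$ need not be symmetric or reductive, and the rank is arbitrary.

Let $P$ be a minimal parabolic subgroup with unipotent radical $N$, and let $T$ be a maximal split torus of $P\cap H$. Let $\lambda_P$ be half the sum of the weights of $T$ on $\fn\cap\fh$, minus half the sum of its weights on $\fn/(\fn\cap\fh)$. We call $P$ $\fh$-compatible if $\lambda_P$ has a non-negative inner product with each of the latter weights. For $X_n$ this single condition reproduces both cases of the definition in \cite{BKS}.

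The first main result (Theorem \ref{t:qs}) concerns quasi-split $G$. It states that a parabolic subgroup is convergent if and only if it contains an $\fh$-compatible minimal parabolic subgroup. This covers all unimodular spherical spaces of split groups and of complex groups.

The other main results hold for every $G$. Compatible minimal parabolic subgroups always exist. Let $\kappa$ be the largest length of $\lambda_P$ among them, and let $\Pmax$ be the set of those for which it is attained. The members of $\Pmax$ are convergent (Theorem \ref{t:gen}). They are precisely the convergent minimal parabolic subgroups whose Harish-Chandra transform has polynomial growth (Theorem \ref{t:growth}). We also obtain a complete classification whenever $L^2(X)$ is tempered (Corollary \ref{c:temp}).

One case is left undecided. If $G$ is not quasi-split, there may be subgroups $P$ with $\|\lambda_P\|<\kappa$. Both convergence and divergence occur among these, see Section \ref{s:ex}, and we do not classify them. In particular, our theorems do not contain all cases of the theorem of \cite{BK}.

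The proofs use neither a polar decomposition nor the Plancherel theory of $X$. They rest on positive measures that transform by a character of $P$. Several ingredients are borrowed. The study of orbits one simple root at a time follows Knop \cite{Kn}. The characters admitted by an orbit were studied for split $p$-adic groups by Sakellaridis \cite{Sa}. On dominant elements, $\lambda_P$ is the function in the temperedness criterion of Benoist and Kobayashi \cite{BeK}. It is classical that positive eigenfunctions bound the spectrum; see \cite{Su,EO}. Limits of $\fh$ in a Grassmannian are used as in \cite{KKOS,BeK4}, and invariant majorants as in \cite{BK}. The comparison of a spherical mean with an expanding piece of a horosphere is a form of the thickening argument of Margulis.

Section \ref{s:par} is algebraic, and Section \ref{s:sch} introduces the Schwartz space. The main theorems are stated in Section \ref{s:main} and proved in Sections \ref{s:eig} and \ref{s:est}.

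\section{Parabolic subgroups and split tori}\label{s:par}

\subsection{Notation}

Let $F$ be a local field of characteristic zero. Algebraic groups over $F$ are written in boldface, their groups of $F$-points in ordinary type, and their Lie algebras in Fraktur type. Subgroups, characters and cocharacters are defined over $F$. For the structure theory we refer to \cite{BT}.

We fix a connected reductive group $\bG$ and an algebraic subgroup $\bH$, put $X=G/H$, and assume throughout:
\begin{itemize}
\item[(S)] $H$ is unimodular, and a minimal parabolic subgroup of $G$ has finitely many orbits on $X$.
\end{itemize}
The first condition means that $\det\Ad|_\fh$ is trivial on the identity component $\bH^\circ$. The second holds if $\bG/\bH$ is a spherical variety, by \cite{Br} and the finiteness of Galois cohomology. For $F=\R$ it is equivalent to the existence of an open orbit \cite{KS}.

For a split torus $\bT\subseteq\bG$, let $\fa_T$ be the real vector space spanned by its cocharacters. The trace form of a fixed faithful representation of $\bG$ gives a rational inner product on $\fa_T$. We use it to view characters of $\bT$ as vectors in $\fa_T$. The sum of the weights of a $\bT$-module $E$, with multiplicities, is written $\wt(E)$.

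\subsection{$\fh$-compatible parabolic subgroups}

\begin{Defi}\label{d:comp}
Let $P$ be a minimal parabolic subgroup with unipotent radical $N$, and let $\bT$ be a maximal split torus of $\bP\cap\bH$. Put
$$\lambda_P=\tfrac12\wt(\fn\cap\fh)-\tfrac12\wt\big(\fn/(\fn\cap\fh)\big)\in\fa_T.$$
We say that $P$ is \emph{$\fh$-compatible} if $\inp{\lambda_P}{\beta}\ge0$ for every weight $\beta$ of $\bT$ on $\fn/(\fn\cap\fh)$.
\end{Defi}

All choices of $\bT$ are conjugate under $P\cap H$. Hence compatibility and $\|\lambda_P\|$ depend only on the $H$-conjugacy class of $P$. By (S) there are finitely many classes.

Except in Section \ref{s:main}, we keep $P=MN$ fixed and vary the base point. Here $\bM$ is the centralizer of a maximal split torus $\bA$. We write $\fa=\fa_A$ and $\rho=\frac12\wt(\fn)$, and denote the roots and the positive roots by $\Sigma$ and $\Sigma^+$. A parabolic subgroup $Q=LU$ is \emph{standard} if $Q\supseteq P$ and $L\supseteq M$.

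Let $x=gH$ have stabilizer $H_x$. The pair $(P,H_x)$ is conjugate to $(g^{-1}Pg,H)$, and we call $x$ \emph{compatible} if $g^{-1}Pg$ is $\fh$-compatible. Let $\bT_x$ be a maximal split torus of $\bP\cap\bH_x$. The projection $\bP\to\bM$ embeds it in $\bA$. Thus Definition \ref{d:comp} yields a rational subspace $\fa_x\subseteq\fa$ and a rational vector $\lambda_x\in\fa_x$. They depend only on $Px$. As functionals on $\fa_x$,
\begin{equation}\label{e:lambda}
\lambda_x=\wt(\fn\cap\fh_x)-\rho=\rho-\wt\big(\fn/(\fn\cap\fh_x)\big).
\end{equation}
If $\lambda_x$ is dominant, then $x$ is compatible. We call $x$ \emph{normalized} if $\bT_x$ can be taken in $\bA$, and then take it so. Every $N$-orbit contains a normalized point.

\subsection{Simple roots}

For a simple root $\alpha$, let $P_\alpha=L_\alpha U_\alpha$ be the corresponding standard parabolic subgroup. Put $N_\alpha=N\cap L_\alpha$, and let $\bar N_\alpha$ be its opposite. We write $s_\alpha$ for the reflection and for a representative in $L_\alpha$. Adapting the terminology of \cite{Kn}, we say that $\alpha$ is \emph{of type U at $x$} if $Nx=U_\alpha x$ and $Px\ne P_\alpha x$.

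\begin{Lemma}\label{l:rank1}
Let $x\in X$ and let $\alpha$ be a simple root.
\begin{enumerate}[(i)]
\item Let $\alpha$ be of type U at $x$ and put $x'=s_\alpha x$. Then $P_\alpha x$ is the disjoint union of $Px$ and the open dense orbit $Px'$. Moreover, $N\cap H_{x'}\subseteq U_\alpha$ and $\lambda_{x'}=s_\alpha\lambda_x$. If $\inp{\lambda_x}\alpha\le0$, then $x$ is compatible if and only if $x'$ is.
\item If $Nx=U_\alpha x$ and $Px=P_\alpha x$, then $\inp{\lambda_x}\alpha>0$.
\item The space $\fa_y\cap\alpha^\perp$ and the orthogonal projection of $\lambda_y$ onto it are the same for all $y\in P_\alpha x$.
\item If $Px$ is open in $P_\alpha x$ and $\fa_x\not\subseteq\alpha^\perp$, then $Ny=U_\alpha y$ for some $y\in P_\alpha x$.
\item If $Px$ is not open in $P_\alpha x$ and $\fa_x\subseteq\alpha^\perp$, then $\alpha$ is of type U at $x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $x$ is normalized. Let $\bS=\bP_\alpha\cap\bH_x$, and let $\xi$ be the base point of $\cB=P_\alpha/P$. The $P$-orbits in $P_\alpha x$ correspond to the $S$-orbits in $\cB$. The group $N_\alpha$ acts simply transitively on $\cB\setminus\{\xi\}$. The equality $Nx=U_\alpha x$ says that $N\cap H_x$ maps onto $N/U_\alpha\simeq N_\alpha$. Recall also that surjective homomorphisms map maximal split tori onto maximal split tori.

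\emph{Ad (i):} The group $S$ is not transitive on $\cB$, but $N\cap H_x$ is transitive on $\cB\setminus\{\xi\}$. Hence there are two orbits, and $S\subseteq P$. Let $P'=s_\alpha^{-1}Ps_\alpha$. Then $\bT_x$ is also maximal split in $\bP'\cap\bH_x$, and $\fn'\cap\fh_x=\fu_\alpha\cap\fh_x$. So the passage from $P$ to $P'$ removes the weights of $\fn_\alpha$ from $\fn\cap\fh_x$, and adds their negatives to the weights of $\fn/(\fn\cap\fh_x)$. The vector in Definition \ref{d:comp} is unchanged. Conjugation by $s_\alpha$ gives all assertions.

\emph{Ad (ii):} The image of $S$ in $L_\alpha$ contains $N_\alpha$ and is transitive on $\cB$. Hence it contains $\bar N_\alpha$ too. These two groups generate a semisimple algebraic group through which the coroot $\check\alpha$ factors. Thus $\check\alpha\in\fa_x$, and the determinant of $\bS$ on $\fu_\alpha\cap\fh_x$ is trivial on $\check\alpha$. By \eqref{e:lambda},
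$$\inp{\lambda_x}{\check\alpha}=\inp{\wt(\fn_\alpha)-\rho}{\check\alpha}=\inp\rho{\check\alpha}>0.$$

\emph{Ad (iii):} The space $\fa_y\cap\alpha^\perp$ is spanned by the central cocharacters of $\bL_\alpha$ with values in the image of $\bP_\alpha\cap\bH_y$. On these, $\lambda_y$ agrees with $\wt(\fu_\alpha\cap\fh_y)-\rho$. Both descriptions are invariant under conjugation by $P_\alpha$.

\emph{Ad (iv):} The image of $\fp_\alpha\cap\fh_x$ in $\fl_\alpha$ is $\bT_x$-stable and maps onto $\fl_\alpha/(\fl_\alpha\cap\fp)$. Some cocharacter of $\bT_x$ has negative weights on $\bar\fn_\alpha$ and non-negative weights on $\fl_\alpha\cap\fp$. Hence the image contains $\bar\fn_\alpha$, and we can take $y=s_\alpha x$.

\emph{Ad (v):} Let $\boldsymbol\Gamma$ be the image of $\bS^\circ$ in the isotropic simple factor of the adjoint group of $\bL_\alpha$. Then $\Gamma$ has finitely many orbits on $\cB$, and $\Gamma\xi$ is not open. Therefore $\xi$ lies in the closure of another orbit $\Gamma\xi'$. By assumption, no non-trivial split torus of $\boldsymbol\Gamma$ fixes a point of $\Gamma\xi$.

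Let $\bT\bV$ be a maximal connected split solvable subgroup of $\boldsymbol\Gamma$, with $\bT$ a split torus and $\bV$ unipotent. The quotient $\Gamma/TV$ is compact \cite[\S9]{BT}. Hence some $\zeta\in\Gamma\xi$ lies in $\overline{TV\xi'}\setminus TV\xi'$. The group $TV$ fixes a point $\infty\in\cB$. The unipotent radical $N_\infty$ of its stabilizer acts simply transitively on $\cB\setminus\{\infty\}$.

Suppose that $\bT\ne1$, and let $o$ be its second fixed point. The space $V\backslash N_\infty o$ is $T$-equivariantly a vector space with non-zero weights of one sign. The closure of a $T$-orbit in it adds at most the origin. Thus $\zeta\in Vo\cup\{\infty\}$. So $\zeta$ is fixed by a conjugate of $\bT$, a contradiction.

Hence $\bT=1$, and $\bV$ is the unipotent radical of $\boldsymbol\Gamma$. The $V$-orbits in $\cB\setminus\{\infty\}$ are closed, so $\zeta=\infty$ and $V\neq1$. As $\infty$ is the only fixed point of $V$, it is fixed by $\Gamma$, and $\xi=\infty$. The compact group $\Gamma/V$ has finitely many orbits on the affine space $V\backslash(\cB\setminus\{\infty\})$. This forces $V=N_\infty$. Finally, the unipotent radical of $\bS$ lies in $\bN$ and maps onto $\bV$. Thus $Nx=U_\alpha x$.
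\end{proof}

Parts (i)--(iv) give the following.

\begin{Cor}\label{c:rank1}
Let $Px'$ be open in $P_\alpha x$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $\fa_{x'}=\fa_x\cap\alpha^\perp$, and $\lambda_{x'}$ is the projection of $\lambda_x$ onto this space.
\item $Px=P_\alpha x$ and $\inp{\lambda_x}\alpha>0$.
\item $P_\alpha x=Py\cup Px'$, where $\alpha$ is of type U at $y$ and $\lambda_{x'}=s_\alpha\lambda_y$.
\end{enumerate}
In particular, $\|\lambda_{x'}\|\le\|\lambda_x\|$. If $\inp{\lambda_x}\alpha=0$, then $\lambda_{x'}=\lambda_x$.
\end{Cor}

\begin{Defi}
Let $Q$ be standard. A point $x$ is \emph{$Q$-reduced} if for every simple root $\alpha$ with $P_\alpha\subseteq Q$, either $\inp{\lambda_x}\alpha>0$, or $\inp{\lambda_x}\alpha=0$ and $Px$ is open in $P_\alpha x$.
\end{Defi}

For such a point, let $Q'$ be the group generated by $P$ and those $P_\alpha\subseteq Q$ with $\inp{\lambda_x}\alpha=0$. The Zariski closure of $\bP x$ is stable under each of these groups. Hence
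\begin{equation}\label{e:open}
\fq'=\fp+(\fq'\cap\fh_x).
\end{equation}

\begin{Lemma}\label{l:reduce}
Let $x\in X$.
\begin{enumerate}[(i)]
\item If $Q$ is standard, then $Qx$ contains a $Q$-reduced point.
\item Let $x$ be compatible but not $G$-reduced. Then there are a simple root $\alpha$ and a compatible point $x'$ such that $Px'$ is open in $P_\alpha x$, $\dim Px'>\dim Px$ and $\lambda_{x'}=s_\alpha\lambda_x$. In addition, either $\alpha$ is of type U at $x$, or $\inp{\lambda_x}\alpha=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Ad (i):} Choose $y\in Qx$ with $\|\lambda_y\|$ minimal, subject to this with $\inp{\lambda_y}\rho$ maximal, and subject to this with $\dim Py$ maximal. Then $y$ is $Q$-reduced by Corollary \ref{c:rank1}.

\emph{Ad (ii):} Suppose that $\inp{\lambda_x}\alpha<0$ for a simple root $\alpha$. The module $\fn/(\fu_\alpha+\fn\cap\fh_x)$ is a quotient of both $\fn_\alpha$ and $\fn/(\fn\cap\fh_x)$. By compatibility it is zero. Hence $\alpha$ is of type U at $x$ by Lemma \ref{l:rank1}(ii), and we take $x'=s_\alpha x$.

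Otherwise $\lambda_x$ is dominant, and $Px$ is not open in $P_\alpha x$ for some simple $\alpha\perp\lambda_x$. Any $x'$ with $Px'$ open in $P_\alpha x$ has $\lambda_{x'}=\lambda_x$, and is therefore compatible.
\end{proof}

\subsection{Quasi-split groups}

\begin{Prop}\label{p:qs}
Let $\bG$ be quasi-split and let $x$ be compatible. Then $\|\lambda_x\|\le\|\lambda_y\|$ for all $y\in X$.
\end{Prop}

\begin{proof}
By Lemma \ref{l:reduce}(ii) we may assume that $\lambda_x$ is dominant. We first reduce to $F=\C$. The group $\bP$ is a Borel subgroup and $\bM$ is a torus. If $\lambda_y$ is computed over an algebraic closure, the result is a Galois invariant vector in the cocharacter space of the image of $\bP\cap\bH_y$ in $\bM$. The invariants in that space form $\fa_y$, so the result is again $\lambda_y$. Thus the vectors $\lambda_y$ and the dominance of $\lambda_x$ are unaffected by an embedding of fields $F\subseteq\C$. Condition (S) persists, since a Borel subgroup with an open orbit has finitely many orbits \cite{Br}.

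So let $F=\C$. By Lemma \ref{l:reduce}(ii) we may now assume that $x$ is $G$-reduced and normalized. Put $\lambda=\lambda_x$ and $\Sigma_\lambda=\Sigma\cap\lambda^\perp$. Choose a strictly dominant $Y\in\fa$ on which the roots take distinct values, and let
$$\fh'=\lim_{s\to\infty}\Ad\big(\exp(-sY)\big)\fh_x .$$
This subalgebra is spanned by the components of lowest $\ad(Y)$-weight of the elements of $\fh_x$. Hence
$$\fh'=(\fa_x\otimes\C)\oplus\bigoplus_{\beta\in\Phi}\fg_\beta$$
for a closed subset $\Phi\subseteq\Sigma$. By \eqref{e:open}, $\Phi$ contains all negative roots of $\Sigma_\lambda$. As $\bT_x$-modules, $\fh'\simeq\fh_x$ and $\fh'\cap\fn\simeq\fh_x\cap\fn$.

Put $\Phi_2=\Phi\cap-\Phi$ and $\Phi_0=\Sigma\setminus(\Phi\cup-\Phi)$. Let $\rho_i$ be half the sum of $\Phi_i^+=\Phi_i\cap\Sigma^+$. The root system $\Phi_2$ lies in $\fa_x$, as its coroots lie in $\fh'$. By unimodularity, $\sum_{\beta\in\Phi}\beta$ vanishes on $\fa_x$. Subtracting half of this sum in \eqref{e:lambda}, we obtain
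\begin{equation}\label{e:rho20}
\lambda=\sum_{\beta\in\Phi\cap\Sigma^+}\beta-\rho=\rho_2-\rho_0\qquad\text{on }\fa_x.
\end{equation}

We claim that $\rho_0\perp\Phi_2$. Let $\gamma$ be a simple root of $\Phi_2^+$. The reflection $s_\gamma$ preserves $\Phi$, hence also $\Phi_0$. The roots $\beta\in\Phi_0^+$ with $s_\gamma\beta>0$ have sum orthogonal to $\gamma$, and the others satisfy $\inp\beta{\check\gamma}>0$. Therefore
$$\inp\lambda{\check\gamma}=1-\inp{\rho_0}{\check\gamma}\le1.$$
This number is non-negative, and it is an integer by the first expression in \eqref{e:rho20}. Suppose that it is $0$, so that $\gamma\in\Sigma_\lambda$. If $\gamma$ were a sum of two positive roots, both would lie in $\Sigma_\lambda$. Their negatives lie in the closed set $\Phi$, so both would lie in $\Phi_2^+$, which is impossible. Hence $\gamma$ is simple in $\Sigma^+$. But then $s_\gamma$ permutes $\Phi_0^+$, and $\inp\lambda{\check\gamma}=1$, a contradiction. Thus $\inp{\rho_0}{\check\gamma}=0$, as claimed.

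Let $\rho_0'$ be the projection of $\rho_0$ onto $\fa_x$. Then $\lambda=\rho_2-\rho_0'$, and dominance gives
$$0\le\inp\lambda{\rho_0}=-\|\rho_0'\|^2.$$
It follows that $\lambda=\rho_2$ and $\Phi_0\subseteq\Sigma_\lambda$. Since $\Sigma_\lambda\subseteq\Phi\cup-\Phi$, the set $\Phi_0$ is empty. So $\Phi$ is a parabolic set of roots, and $\Phi_2^+\cup(\Sigma\setminus\Phi)$ is a positive system. Let $P_1$ be its Borel subgroup and $\rho_1$ its half sum. Then $\fp_1+\fh'=\fg$. Moreover, $\rho_1-\rho_2\perp\Phi_2$, so $\inp{\rho_1}\lambda=\|\lambda\|^2$.

Put $z=\exp(-sY)x$ with $s$ so large that $\fp_1+\fh_z=\fg$. Then $\lambda\in\fp_1\cap\fh_z$, and $\ad(\lambda)$ has trace zero on $\fh_z$ and on $\fg$. Its trace on $\fp_1\cap\fh_z$ therefore equals its trace $2\inp{\rho_1}\lambda$ on $\fp_1$. By \eqref{e:lambda}, the vector attached to the pair $(P_1,H_z)$ has inner product $\|\lambda\|^2$ with $\lambda$. Its length is thus at least $\|\lambda\|$.

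This pair is conjugate to $(P,H_{x_1})$, where $Px_1$ is the unique open orbit. Every orbit $Py$ leads to $Px_1$ by steps as in Corollary \ref{c:rank1}. Hence $\|\lambda_y\|\ge\|\lambda_{x_1}\|\ge\|\lambda\|$.
\end{proof}

\section{Schwartz functions and horospheres}\label{s:sch}

\subsection{Spherical functions}

Let $|\cdot|$ be the normalized absolute value of $F$. Define $\log:M\to\fa$ by $|\chi(m)|=e^{\inp\chi{\log m}}$ for all characters $\chi$. Let $K$ be a maximal compact subgroup in good position relative to $\bA$, special if $F$ is non-archimedean. Then $G=KP=KMK$, and we take $s_\alpha\in K$. In a standard Levi subgroup $L$ the same holds with $K\cap L$. For $\nu\in\fa$ put
$$(kmn)^\nu=e^{\inp\nu{\log m}},\qquad \ell(kmk')=\|\log m\|.$$
The function $\ell$ is subadditive and invariant under inversion, and $g^\nu\le e^{\|\nu\|\ell(g)}$. In a faithful representation, $1+\ell(g)$ is comparable to $1+\log\max(\|g\|,\|g^{-1}\|)$.

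We write $\lesssim$ for an inequality up to a constant, which may depend on fixed data such as a given function $\psi$. The letter $d$ denotes a large exponent. It may increase from line to line, but never depends on $\psi$.

Let $\varphi_\nu(g)=\int_K(gk)^{\nu-\rho}\,dk$ and $\Xi=\varphi_0$. Then $\varphi_\nu\le e^{\|\nu\|\ell}\,\Xi$. We use the following estimates of Harish-Chandra, for $G$ and for its Levi subgroups; see \cite[\S10]{HC} and \cite[II.1, II.4]{Wa}. For $m\in M$, with roots counted with multiplicity,
\begin{gather}
1\lesssim\Xi(m)\prod_{\beta\in\Sigma^+}e^{|\inp\beta{\log m}|/2}\lesssim(1+\ell(m))^d,\label{e:hc1}\\
m^\rho\int_N\Xi(mn)\,(1+\ell(mn))^{-d}\,dn\lesssim1.\label{e:hc2}
\end{gather}

\subsection{Schwartz functions}

Put $w(y)=1+\inf\{\ell(g):y=gH\}$. Then $|w(gy)-w(y)|\le\ell(g)$. Let $\mathcal L$ be the Fr\'echet space of functions $h$ on $X$ with $w^jh\in L^2(X)$ for all $j$.

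\begin{Defi}
The Schwartz space $\cC(X)$ is the space of smooth vectors for the action of $G$ on $\mathcal L$.
\end{Defi}

For non-archimedean $F$, smooth means fixed by an open subgroup. For real symmetric spaces this is the space of \cite[\S17]{vdB}, which is the one used in \cite{BKS}. For real spherical spaces see \cite{KKSS}. A positive Radon measure $\mu$ on $X$ is called \emph{tempered} if $\cC(X)\subseteq L^1(\mu)$.

Let $\cM$ be the set of strictly positive $\psi\in\mathcal L$ such that, for some $c>0$,
$$\psi(gy)\le e^{c\,\ell(g)}\psi(y)\qquad(g\in G,\ y\in X).$$
These functions are continuous and $K$-invariant, and $w\cM\subseteq\cM$.

\begin{Lemma}\label{l:major}
For every $\phi\in\cC(X)$ there is a $\psi\in\cM$ with $|\phi|\le\psi$.
\end{Lemma}

\begin{proof}
We may assume $\phi\neq0$. If $F$ is non-archimedean, let $h=|\phi|$. Otherwise let $h$ be the sum of the absolute values of the derivatives of $\phi$ of order at most $\dim_\R G$, taken along a real basis of $\fg$. For large $c$, the function $\psi(y)=\int_Ge^{-c\,\ell(g)}h(gy)\,dg$ lies in $\cM$, by Minkowski's inequality and the subadditivity of $\ell$. Smoothness of $\phi$, respectively the Sobolev inequality, gives $|\phi|\lesssim\psi$.
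\end{proof}

\subsection{Invariant measures}

The group $\bH^\circ$ is normal in the stabilizer of a non-zero vector of $\bigwedge^{\dim\fh}\fh\subseteq\bigwedge\fg$. Hence $\bG/\bH$ is quasi-affine \cite{BHM}, and we realize it as an orbit in a rational representation $\bW$ of $\bG$. By the theorem of Kostant and Rosenlicht, orbits of unipotent groups are closed in $\bW$.

For a standard $Q=LU$, let $\mu_{Q,x}$ be a $U$-invariant measure on $Ux$, viewed as a Radon measure on $X$. We write $\mu_x=\mu_{P,x}$. If $x=gH$, then $g^{-1}Qg$ is convergent if and only if $\mu_{Q,x}$ is tempered. This depends only on $Qx$. The minimal parabolic subgroups of $g^{-1}Qg$ are represented by the points of $Qx$.

\begin{Lemma}\label{l:meas}
Let $Q'=L'U'\subseteq Q=LU$ be standard, put $V=U'\cap L$, and let $\Omega_0$ be a compact neighborhood of $e$ in $V$. Let $f\ge0$ be a Borel function on $X$ and let $\Omega\subseteq V$ be compact.
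\begin{enumerate}[(i)]
\item With constants independent of $f$ and $\Omega$,
\begin{gather*}
\int_{\Omega Ux}f\,d\mu_{Q',x}\lesssim\int_{\Omega\Omega_0}\int f(vy)\,d\mu_{Q,x}(y)\,dv,\\
\int_{\Omega_0}\int f(vy)\,d\mu_{Q,x}(y)\,dv\lesssim\int f\,d\mu_{Q',x}.
\end{gather*}
\item Every $y\in U'x$ lies in $vUx$ for some $v\in V$ with $\ell(v)\lesssim w(y)$.
\item If $x$ is normalized and $t\in T_x$ is central in $L'$, then
$$\int_{\Omega Ux}f(ty)\,d\mu_{Q',x}(y)=t^{\lambda_x-\rho}\int_{t\Omega t^{-1}Ux}f\,d\mu_{Q',x}.$$
\item Let $t\in A$ satisfy $t^\beta>1$ for all roots $\beta$ of $V$. There is a $C>0$ such that $t^r\Omega_0t^{-r}Ux$ contains $\{y\in U'x:w(y)\le R\}$ for all $R\geq 1$ and all integers $r\ge CR$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $V_x$ be the stabilizer of $Ux$ in $V$. Up to a constant, $\mu_{Q',x}=\int_{V/V_x}v\cdot\mu_{Q,x}\,dv$. This gives (i). The orbit map $\bU'\to\bU'x$ has an algebraic section, which we compose with the projection $\bU'\to\bV$. Since $\bU'x$ is closed in $\bW$, the resulting map is given by polynomials on $\bW$. As $\log\|y\|\lesssim w(y)$, we obtain (ii), and (iv) follows from it. In (iii), the determinant of $t$ on $\fu'/(\fu'\cap\fh_x)$ equals its determinant on $\fn/(\fn\cap\fh_x)$. By \eqref{e:lambda} its absolute value is $t^{\rho-\lambda_x}$.
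\end{proof}

The \emph{Harish-Chandra transform} of a function $\phi$ is
\begin{equation}\label{e:H}
\cH_x\phi(m)=m^{\rho-\lambda_x}\int\phi(my)\,d\mu_x(y)\qquad(m\in M).
\end{equation}
Let $M_x$ be the image of $P\cap H_x$ in $M$. The transform is right equivariant under $M_x$, by a positive character. This character is trivial on the cocompact image of $T_x$, so $\cH_x\phi$ is a function on $M/M_x$.

\section{Main theorems}\label{s:main}

In this section $P$ and $Q$ are not assumed to be standard. The space $X$ is subject only to (S).

\subsection{Convergence}

\begin{Thm}\label{t:qs}
Assume that $\bG$ is quasi-split, and let $Q$ be a parabolic subgroup with unipotent radical $U$. The integral \eqref{e:int} is absolutely convergent for every $\phi\in\cC(X)$ if and only if $Q$ contains an $\fh$-compatible minimal parabolic subgroup.
\end{Thm}

This will be derived from a result for arbitrary $\bG$.

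\begin{Thm}\label{t:gen}
There exist $\fh$-compatible minimal parabolic subgroups. Let $\kappa$ be the maximum of $\|\lambda_P\|$ over these, and let $\Pmax$ be the set of $\fh$-compatible $P$ with $\|\lambda_P\|=\kappa$. Let $Q$ be a parabolic subgroup.
\begin{enumerate}[(i)]
\item If $Q$ contains a member of $\Pmax$, then $Q$ is convergent.
\item If $Q$ is convergent, then it contains a member of $\Pmax$ or a minimal parabolic subgroup $P$ with $\|\lambda_P\|<\kappa$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{c:temp}
If the representation $L^2(X)$ is tempered, then $Q$ is convergent if and only if it contains a minimal parabolic subgroup $P$ with $\lambda_P=0$.
\end{Cor}

\subsection{Behavior at infinity}

For a minimal parabolic subgroup $P=MN$, let $\cH_P$ be the transform \eqref{e:H} formed with $P$ and $x=eH$. A function on $M$ has \emph{polynomial growth} if it is bounded by a polynomial in $\|\log m\|$.

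\begin{Thm}\label{t:growth}
For a minimal parabolic subgroup $P$ the following are equivalent.
\begin{enumerate}[(i)]
\item $P\in\Pmax$.
\item $P$ is convergent, and $\cH_P\phi$ has polynomial growth for every $\phi\in\cC(X)$.
\end{enumerate}
\end{Thm}

\subsection{Examples}\label{s:ex}

\emph{The spaces $X_n$.} We use the notation of \cite[\S\S4, 5]{BKS}. Every minimal parabolic subgroup is $H$-conjugate to some $P_{k,l}$ with $2\le k\le l\le n$, or to some $Q_k$ with $1\le k\le n$.

For $P=P_{k,l}$ one finds $\lambda_P=\rho_\fh=\sum_{j=2}^{n-1}(\frac{n+1}2-j)e_j$. In particular, $\cH_P$ is the transform used in \cite{BKS}. The inner products with the non-zero weights in Definition \ref{d:comp} are
$$\tfrac{n+1}2-j\quad(2\le j<l),\qquad j-\tfrac{n+1}2\quad(k\le j<n).$$
They are non-negative exactly when $\frac{n+1}2\le k\le l\le\frac{n+3}2$. For $P=Q_k$ the inner products are
$$n-k-i\quad(1\le i<k),\qquad k+i-n-1\quad(k\le i<n).$$
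They are non-negative exactly when $k=\frac{n+1}2$. Thus Theorem \ref{t:qs} contains \cite[Thm.~3.1]{BKS}.

\emph{Non-symmetric spaces.} If $\bG$ is quasi-split and $\bP\cap\bH$ contains no non-trivial split torus, then $P$ is convergent. This applies to the open orbit in $(\GL(n+1,F)\times\GL(n,F))/\GL(n,F)$ and to the open orbits in $\SL(2,F)^3/\SL(2,F)$. For each of the remaining orbits in the latter space, $\lambda_P=-\beta/2$ for a non-zero weight $\beta$ of $\fn/(\fn\cap\fh)$. So the corresponding subgroups are not convergent.

\emph{The case $\|\lambda_P\|<\kappa$.} Consider $\SL(3,\mathbb H)/\mathrm{Sp}(1,2)$ and a minimal $P$ with $PH$ open. Then $\lambda_P=0$, but $P$ is not convergent \cite{FK}. So Theorem \ref{t:qs} is false for general $\bG$, and $\kappa>0$ for this space. On the other hand, consider $\SO(1,n)/\SO(1,n-1)$ with $n\ge4$. The closed orbit gives $\lambda_P=\frac{n-3}2\alpha$, with $\alpha$ the positive root, so $\kappa>0$. If $PH$ is open, then $\lambda_P=0$ and $P$ is convergent \cite{AFS,BK}. So the second alternative in Theorem \ref{t:gen}(ii) cannot be omitted.

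\section{Proof of the main theorems: eigenmeasures}\label{s:eig}

\subsection{The parameters of an orbit}

An \emph{eigenmeasure} with parameter $\nu\in\fa$ is a non-zero positive Radon measure $\eta$ on $X$ such that
\begin{equation}\label{e:eig}
\int\phi(py)\,d\eta(y)=p^{\nu-\rho}\,\eta(\phi)\qquad(p\in P,\ \phi\in C_c(X)).
\end{equation}
The invariant measure is one, with $\nu=\rho$. Let $\tau$ be the infimum of $\|\nu\|$ over all eigenmeasures. We shall see in Section \ref{s:conv} that $\tau=\kappa$.

Fix a non-zero $K$-invariant function $\phi_0\ge0$ in $C_c^\infty(X)$. Since $G=KP$, every $\phi\in C_c(X)$ is dominated by a finite linear combination of functions $\phi_0(p\,\cdot)$ with $p\in P$. Hence a measure with the transformation rule \eqref{e:eig} is a Radon measure as soon as $\eta(\phi_0)<\infty$. For the same reason, eigenmeasures with $\eta(\phi_0)=1$ and bounded parameters are uniformly bounded on compact sets. By passing to a vague limit, we see that the infimum $\tau$ is attained.

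Let $D_x$ be the set of parameters of the eigenmeasures carried by $Px$. By (S), every parameter lies in some $D_x$. A measure on the homogeneous space $Px$ with the rule \eqref{e:eig} exists exactly when $\nu\in\lambda_x+\fa_x^\perp$. It is then a multiple of
\begin{equation}\label{e:eta}
\eta_{x,\nu}(\phi)=\int_{M/M_x}m^{\lambda_x-\nu}\,\cH_x\phi(m)\,dm .
\end{equation}
Thus $D_x=\{\nu\in\lambda_x+\fa_x^\perp:\eta_{x,\nu}(\phi_0)<\infty\}$.

\begin{Lemma}\label{l:D}
Let $x\in X$.
\begin{enumerate}[(i)]
\item $D_x$ is convex and open in $\lambda_x+\fa_x^\perp$.
\item If $\cH_x\phi_0$ has polynomial growth, then $\lambda_x\in\overline{D_x}$.
\item Let $\alpha$ be a simple root and let $Px'$ be open in $P_\alpha x$. If $\nu\in D_x$ and $\inp\nu\alpha<0$, then $s_\alpha\nu\in D_{x'}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a basis $\chi_1,\dots,\chi_k$ of $\fa_x^\perp$ consisting of characters of $\bP$ that are trivial on $\bP\cap\bH_x$. They define invertible regular functions $f_i(px)=\chi_i(p)$ on $\bP x$.

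\emph{Ad (i):} For a suitable integer $j>0$, the vector $j(\rho-\lambda_x)$ is a character of $\bP$ which agrees on $\bP\cap\bH_x$ with the $j$-th power of the determinant on $\fp/(\fp\cap\fh_x)$. Hence $\eta_{x,\lambda_x}$ is a multiple of $|\omega|^{1/j}$, where $\omega$ is a semi-invariant section of the $j$-th power of the canonical bundle of $\bP x$. So $D_x$ is the domain of convergence of an integral
$$\int_Z\prod_i|f_i|^{s_i}\,|\omega|^{1/j},\qquad \nu=\lambda_x-\sum_is_i\chi_i .$$
Here $Z$ is the intersection of $Px$ with a compact semialgebraic subset of $X$ containing the support of $\phi_0$. The set $Z$ is semialgebraic, where for $F=\C$ we use real coordinates.

By resolution of singularities \cite{Hi}, the functions $f_i$, the form $\omega$ and the polynomials defining $Z$ become monomials times units in finitely many charts. Up to a null set, $Z$ is then locally a union of orthants, or in the $p$-adic case of products of cosets of powers in $F^\times$; compare \cite{De}. Convergence is therefore described by finitely many strict affine inequalities in the $s_i$.

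\emph{Ad (ii):} Let $\mathbf Z$ be the Zariski closure of $\bP x$ in $\bW$. The ideal of $\mathbf Z\setminus\bP x$ in $F[\mathbf Z]$ is non-zero and $\bP$-stable. It contains a non-zero $\bN$-invariant function $f$ with $f(ay)=\chi_0(a)f(y)$, for a character $\chi_0$ of $\bA$. Let $g_1,\dots,g_q$ be a basis of the span of the $M$-translates of $f$. These functions have no common zero on $Px$. As $M/A$ is compact, $\max_r|g_r(mnx)|$ is comparable to $m^{\chi_0}$. In particular, $\chi_0\in\fa_x^\perp$.

For large $j$, all functions $g_r^jf_i^{\pm1}$ are regular on $\mathbf Z$, hence bounded on the support of $\phi_0$. So the numbers $m^{j\chi_0\pm\chi_i}$ are bounded on the support of $\cH_x\phi_0$. On that support we conclude that
$$\operatorname{dist}(\log m,\fa_x)\le C-C'\inp{\chi_0}{\log m}$$
with $C,C'>0$. By $M_x$-invariance, $\cH_x\phi_0$ is bounded by a polynomial in this distance. Thus \eqref{e:eta} converges for $\nu=\lambda_x-\epsilon\chi_0$, for every $\epsilon>0$.

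\emph{Ad (iii):} Put $\eta=\eta_{x,\nu}$ and
$$\eta'(\phi)=\int_{N_\alpha}\int\phi(ns_\alpha y)\,d\eta(y)\,dn .$$
Then $\eta'(\phi_0)=\eta(\phi_0)\int_{\bar N_\alpha}\bar n^{\nu-\rho}\,d\bar n$. This is the standard intertwining integral in rank one, which converges since $\inp\nu\alpha<0$. A change of variables shows that $\eta'$ satisfies \eqref{e:eig} with parameter $s_\alpha\nu$. As $Ps_\alpha P$ is dense in $P_\alpha$, the open set $\{p\in P:s_\alpha px\in Px'\}$ is non-empty. Hence the restriction of $\eta'$ to $Px'$ is non-zero.
\end{proof}

\begin{Prop}\label{p:nec}
If $\lambda_x\in\overline{D_x}$ and $\|\lambda_x\|\le\tau$, then $\|\lambda_x\|=\tau$ and $x$ is compatible. There exists a point with these properties.
\end{Prop}

\begin{proof}
Put $\lambda=\lambda_x$. The equality $\|\lambda\|=\tau$ follows from the definition of $\tau$. We prove compatibility by descending induction on $\dim Px$. It holds if $\lambda$ is dominant. Otherwise choose a simple root $\alpha$ with $\inp\lambda\alpha<0$, and an open orbit $Px'$ in $P_\alpha x$.

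By Lemma \ref{l:D}(iii), $s_\alpha\nu\in D_{x'}$ for all $\nu\in D_x$ near $\lambda$. Hence $s_\alpha\lambda$ is the point of least norm in the convex set $\overline{D_{x'}}$. So the functional $\inp{\,\cdot\,}{s_\alpha\lambda}$ is at least $\tau^2$ on $D_{x'}$. It equals $\tau^2$ at the points $s_\alpha\nu$, because $\nu-\lambda\perp\lambda$. Since $D_{x'}$ is open in $\lambda_{x'}+\fa_{x'}^\perp$, the functional is constant on this affine space. Thus $s_\alpha\lambda\in\fa_{x'}$, and therefore $s_\alpha\lambda=\lambda_{x'}$.

This excludes case (a) of Corollary \ref{c:rank1} and shows that $Px\ne Px'$. Hence $\alpha$ is of type U at $x$. By induction $x'$ is compatible, and by Lemma \ref{l:rank1}(i) so is $x$.

For the existence, choose $x$ and $\nu\in D_x$ with $\|\nu\|=\tau$. As $D_x$ is open, $\nu$ is the point of least norm in $\lambda_x+\fa_x^\perp$. That is, $\nu=\lambda_x$.
\end{proof}

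\subsection{Spherical means}

\begin{Prop}\label{p:mean}
Let $\mu$ be a tempered measure and let $B\subseteq G$ be compact. There is a $d$ such that for every $\psi\in\cM$,
$$\int_B\int\psi(gby)\,d\mu(y)\,db\lesssim(1+\ell(g))^d\,e^{\tau\ell(g)}\,\Xi(g)\qquad(g\in G).$$
\end{Prop}

\begin{proof}
For a $K$-invariant function $h$ put $S_gh(y)=\int_Kh(gky)\,dk$. The adjoint of $S_g$ is $S_{g^{-1}}$. Let $\eta$ be an eigenmeasure with $\|\nu\|=\tau$, and let $\eta^K$ be its average over $K$. By \eqref{e:eig}, $\eta^K(S_gh)=\varphi_\nu(g)\,\eta^K(h)$.

Hence convolution with a non-zero $K$-bi-invariant $f\ge0$ in $C_c(G)$ multiplies $\eta^K$ by a positive constant. It follows that $\eta^K$ has a continuous, strictly positive density $E$. It satisfies $S_gE=\varphi_\nu(g^{-1})E$. The Cauchy--Schwarz inequality gives $|S_gh|^2\le S_gE\cdot S_g(|h|^2/E)$. Integration over $X$ yields
\begin{equation}\label{e:schur}
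\|S_gh\|_2\le\big(\varphi_\nu(g)\varphi_\nu(g^{-1})\big)^{1/2}\|h\|_2\le e^{\tau\ell(g)}\,\Xi(g)\,\|h\|_2 .
\end{equation}

Now choose a $K$-bi-invariant $f\in C_c^\infty(G)$ with $f\ge1_B$. The map $h\mapsto\int_Gf(b)h(b\,\cdot)\,db$ takes $\mathcal L$ into $\cC(X)\subseteq L^1(\mu)$. By the closed graph theorem, the $L^1(\mu)$-norm of the image is $\lesssim\|w^dh\|_2$ for some $d$. For $h=S_g\psi$ the image is $\int_Gf(b)\psi(gb\,\cdot)\,db$. Finally,
$$w^dS_g\psi\le(1+\ell(g))^d\,S_g(w^d\psi),$$
so \eqref{e:schur} completes the proof.
\end{proof}

\section{Proof of the main theorems: the integrals}\label{s:est}

We call $x$ \emph{tame} if there is a $d$ such that $\cH_x\psi(m)\lesssim(1+\ell(m))^d$ for every $\psi\in\cM$. This depends only on $Px$. By Lemma \ref{l:major}, it implies that $\mu_x$ is tempered and that $\cH_x\phi$ has polynomial growth for all $\phi\in\cC(X)$.

\subsection{Reduction to truncated integrals}

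\begin{Lemma}\label{l:sum}
Let $\mu$ be a positive measure on $X$ and let $d\ge0$. Let $(\theta_j)$ be a family of positive measures on $G$, with $1+\ell\le R_j$ on the support of $\theta_j$. Assume that for every $\psi\in\cM$,
$$\int\int_{w(y)\le R}\psi(gy)\,d\mu(y)\,d\theta_j(g)\lesssim R^d$$
uniformly in $j$ and $R\ge R_j$. Then $\iint\psi(gy)\,d\mu(y)\,d\theta_j(g)\lesssim R_j^d$ for every $\psi\in\cM$.
\end{Lemma}

\begin{proof}
Let $R\ge2R_j$. If $R\le w(y)\le2R$ and $g$ lies in the support of $\theta_j$, then $w(gy)\ge R/2$. Apply the assumption to $w^{d+1}\psi$. It shows that these $y$ contribute $\lesssim R^{-1}$. Now sum over $R=2^iR_j$ with $i\ge1$, and use the assumption for the part $w(y)\le2R_j$.
\end{proof}

\subsection{The integral at a reduced point}

\begin{Prop}\label{p:key}
Let $Q=LU$ be standard. Let $x$ be $Q$-reduced, and assume that $\mu_{Q,x}$ is tempered. Then $\|\lambda_x\|\le\tau$. If equality holds, then $x$ is tame.
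\end{Prop}

\begin{proof}
We may assume that $x$ is normalized. Let $Q'=L'U'$ be as in \eqref{e:open}, and put
$$\lambda=\lambda_x,\qquad V=U'\cap L,\qquad\mu'=\mu_{Q',x},\qquad\rho'=\tfrac12\wt(\fu').$$
Let $\Xi'$ be the function $\Xi$ for $L'$. The vectors $\lambda$ and $\rho'$ are orthogonal to the roots of $L'$, so they define characters of $L'$. Fix $\psi\in\cM$, and small compact neighborhoods $B'$ and $\Omega$ of $e$ in $L'$ and $V$. The proof consists of three parts.

\emph{Part (a).} We show that for $g\in L'$,
\begin{equation}\label{e:a}
g^{\rho'}\int_{B'}\int_{\Omega Ux}\psi(gby)\,d\mu'(y)\,db\lesssim(1+\ell(g))^d\,e^{\tau\ell(g)}\,\Xi'(g).
\end{equation}
Let $\bar\Omega$ be a compact neighborhood of $e$ in the group opposite to $U'$, invariant under conjugation by $K\cap L'$. Write $g=kmk'$ with $k,k'\in K\cap L'$ and $m\in M$. With $\beta$ running over the roots of $U'$, counted with multiplicity, \eqref{e:hc1} gives
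$$\operatorname{vol}(\bar\Omega\cap g^{-1}\bar\Omega g)\gtrsim\prod_\beta\min(1,m^\beta)\gtrsim g^{\rho'}\,\frac{\Xi(g)}{\Xi'(g)}\,(1+\ell(g))^{-d}.$$

Apply Proposition \ref{p:mean} to $\mu_{Q,x}$ and $B=\bar\Omega\,B'\,\Omega^2\,\Omega_U$, where $\Omega_U$ is a compact neighborhood of $e$ in $U$. The Haar measure on $B$ is comparable to the product measure. The factor $\Omega_U$ is absorbed by $\mu_{Q,x}$. We restrict the first factor to the elements $\bar u\in\bar\Omega\cap g^{-1}\bar\Omega g$, for which $\psi(g\bar uy)\gtrsim\psi(gy)$ on $X$. Now \eqref{e:a} follows from the volume estimate and Lemma \ref{l:meas}(i).

\emph{Part (b).} Since $\lambda\in\fa_x$ is rational, a positive multiple of it is a cocharacter of $\bT_x$. We obtain an element $t\in T_x$, central in $L'$, with $\log t=c\lambda$ and $c>0$. It satisfies $t^\beta>1$ for the roots of $V$, and $t^{\rho'}=t^\rho$. Insert $g=lt^r$ in \eqref{e:a} and use Lemma \ref{l:meas}(iii). For $l\in L'$ and integers $r\ge0$ this gives
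\begin{equation}\label{e:b}
l^{\rho'}\int_{B'}\int_{t^r\Omega t^{-r}Ux}\psi(lby)\,d\mu'(y)\,db\lesssim(1+r+\ell(l))^d\,e^{\tau\ell(lt^r)-rc\|\lambda\|^2}\,\Xi'(l).
\end{equation}
For $l=e$ the left-hand side stays away from $0$ as $r\to\infty$, and $\ell(t^r)=rc\|\lambda\|$. Hence $\|\lambda\|\le\tau$.

From now on let $\|\lambda\|=\tau$. Write $l=kmk'$ as before and put $Y=\log m$. For $r\geq 1$,
$$\tau\ell(lt^r)=\|\lambda\|\,\|Y+rc\lambda\|\le rc\|\lambda\|^2+\inp\lambda Y+\frac{\|Y\|^2}{2rc}.$$
Given $R\ge1+\ell(l)$, take $r=\lceil CR^2\rceil$ with $C$ large. Then the exponential in \eqref{e:b} is $\lesssim l^\lambda$. By Lemma \ref{l:meas}(iv), the domain of integration contains all $y\in U'x$ with $w(y)\le R$. We apply Lemma \ref{l:sum} to the Haar measures on the sets $lB'$, multiplied by $l^{\rho'-\lambda}/\Xi'(l)$. With the notation $\Psi(g)=\int\psi(gy)\,d\mu'(y)$, the result is
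\begin{equation}\label{e:b2}
\int_{B'}\Psi(lb)\,db\lesssim(1+\ell(l))^d\,l^{\lambda-\rho'}\,\Xi'(l)\qquad(l\in L').
\end{equation}

\emph{Part (c).} Put $N'=N\cap L'$. By \eqref{e:open}, every $b\in B'$ can be written as $b=m_1n_1u_1h$, with $m_1\in M$, $n_1\in N'$, $u_1\in U'$ and $h\in Q'\cap H_x$ in fixed compact sets. The element $u_1$ preserves $\mu'$, and $h$ multiplies it by a factor bounded above and below. For $m\in M$ we have $\ell(mm_1m^{-1})=\ell(m_1)$. Therefore
$$\Psi(mnb)\gtrsim\Psi\big(m\cdot m_1^{-1}nm_1n_1\big)\qquad(m\in M,\ n\in N').$$
The map $n\mapsto m_1^{-1}nm_1n_1$ changes $\ell$ by a bounded amount and the Haar measure by a bounded factor. Let $R\ge1+\ell(m)$. By Lemma \ref{l:meas}(i) and (ii), applied to $P\subseteq Q'$,
\begin{align*}
\int_{w(y)\le R}\psi(my)\,d\mu_x(y)&\lesssim\int_{n\in N',\,\ell(n)\le CR}\Psi(mn)\,dn\\
&\lesssim\int_{n\in N',\,\ell(n)\le C'R}\int_{B'}\Psi(mnb)\,db\,dn\lesssim R^d\,m^{\lambda-\rho}.
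\end{align*}
In the last step we used \eqref{e:b2}, and \eqref{e:hc2} for $L'$. Lemma \ref{l:sum} now shows that $x$ is tame.
\end{proof}

\subsection{Descent along a simple root}

\begin{Lemma}\label{l:desc}
Let $x$, $\alpha$ and $x'$ be as in Lemma \ref{l:reduce}(ii). If $x'$ is tame, then so is $x$.
\end{Lemma}

\begin{proof}
Let $x$ be normalized, let $\psi\in\cM$, and let $\Omega_0$ be a small compact neighborhood of $e$ in $N_\alpha$.

First let $\alpha$ be of type U at $x$, and take $x'=s_\alpha x$. Then $\mu_x=\mu_{P_\alpha,x}$ and, by Lemma \ref{l:rank1}(i), $\mu_{x'}=\int_{N_\alpha}ns_\alpha\cdot\mu_x\,dn$, up to constants. Restrict this integral to $m^{-1}\Omega_0m$. The volume of this set is proportional to $m^{s_\alpha\rho-\rho}$. With $m'=s_\alpha^{-1}ms_\alpha$ we obtain
$$m^\rho\int\psi(my)\,d\mu_{x'}(y)\gtrsim(m')^\rho\int\psi(m'y)\,d\mu_x(y).$$
Since $\lambda_{x'}=s_\alpha\lambda_x$, this says that $\cH_x\psi(m')\lesssim\cH_{x'}\psi(m)$.

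Next assume that $\alpha$ is not of type U at $x$. Then $\lambda_{x'}=\lambda_x=:\lambda$. By Lemma \ref{l:rank1}(v) there is a $t\in T_x$ with $t^\alpha>1$. As $P\bar N_\alpha$ is dense in $P_\alpha$, we may take $x'=\bar nx$ with $\bar n\in\bar N_\alpha$.

For $n\in\Omega_0$ write $n\bar n=\bar p(n)\iota(n)$, with $\bar p(n)\in M\bar N_\alpha$ and $\iota(n)\in N_\alpha$. The map $\iota$ describes the right action of $\bar n$ on $M\bar N_\alpha\backslash L_\alpha$, so it is a local analytic isomorphism fixing $e$. If $g\in M$ and $g^\alpha\ge1$, then $\ell(g\bar p(n)g^{-1})$ is bounded. For such $g$, and a smaller neighborhood $\Omega$, Lemma \ref{l:meas}(i) gives
\begin{align*}
\int\psi(gy)\,d\mu_{x'}(y)&\gtrsim\int_{\Omega_0}\int\psi(gn\bar ny)\,d\mu_{P_\alpha,x}(y)\,dn\\
&\gtrsim\int_{\iota(\Omega_0)}\int\psi(gny)\,d\mu_{P_\alpha,x}(y)\,dn\gtrsim\int_{\Omega U_\alpha x}\psi(gy)\,d\mu_x(y).
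\end{align*}
Let $R\ge1+\ell(m)$, and take $g=mt^r$ with $r=\lceil CR\rceil$ and $C$ large. Since $x'$ is tame, the left-hand side is $\lesssim R^d(mt^r)^{\lambda-\rho}$. By Lemma \ref{l:meas}(iii) and (iv), the right-hand side is at least
$$(t^r)^{\lambda-\rho}\int_{w(y)\le R}\psi(my)\,d\mu_x(y).$$
Now apply Lemma \ref{l:sum}.
\end{proof}

\subsection{The case of convergence}\label{s:conv}

Let $x$ be compatible. Repeated use of Lemma \ref{l:reduce}(ii) leads to a $G$-reduced point $y$ with $\|\lambda_y\|=\|\lambda_x\|$. The measure $\mu_{G,y}$ is a point mass, hence tempered. Proposition \ref{p:key} with $Q=G$ gives $\|\lambda_x\|\le\tau$. By Proposition \ref{p:nec}, there is a compatible point for which equality holds. So compatible points exist, and
$$\kappa=\tau.$$

If $x$ is compatible and $\|\lambda_x\|=\kappa$, then $y$ is tame by Proposition \ref{p:key}. Hence $x$ is tame by Lemma \ref{l:desc}. This proves (i)$\Rightarrow$(ii) in Theorem \ref{t:growth}. For every standard $Q$ and every $\psi\in\cM$, Lemma \ref{l:meas}(i) then gives
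$$\int\psi\,d\mu_{Q,x}\lesssim\int\psi\,d\mu_x<\infty.$$
In view of Lemma \ref{l:major}, this proves Theorem \ref{t:gen}(i).

\subsection{The case of divergence}

Assume that $\mu_x$ is tempered and that $\cH_x\phi_0$ has polynomial growth. Every point is $P$-reduced, so $\|\lambda_x\|\le\kappa$ by Proposition \ref{p:key} with $Q=P$. By Lemma \ref{l:D}(ii) and Proposition \ref{p:nec}, the point $x$ is compatible and $\|\lambda_x\|=\kappa$. This completes the proof of Theorem \ref{t:growth}.

Now let $Q$ be standard and let $\mu_{Q,x}$ be tempered. By Lemma \ref{l:reduce}(i) we may assume that $x$ is $Q$-reduced. According to Proposition \ref{p:key}, either $\|\lambda_x\|<\kappa$ or $x$ is tame. In the second case $x$ is compatible with $\|\lambda_x\|=\kappa$, by the preceding paragraph. This proves Theorem \ref{t:gen}(ii).

\begin{proof}[Proof of Theorem \ref{t:qs}]
By Proposition \ref{p:qs}, every $\fh$-compatible minimal parabolic subgroup belongs to $\Pmax$, and there is no minimal parabolic subgroup with $\|\lambda_P\|<\kappa$. Apply Theorem \ref{t:gen}.
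\end{proof}

\begin{proof}[Proof of Corollary \ref{c:temp}]
In a tempered representation, the matrix coefficients of $K$-fixed unit vectors are bounded by $\Xi$; see \cite[Thm.~2]{CHH}. So $\|S_gh\|_2\le\Xi(g)\|h\|_2$ for $K$-invariant $h$. The number $\tau$ enters the proof of the inequality in Proposition \ref{p:key} only through \eqref{e:schur}. That inequality therefore holds with $0$ in place of $\tau$. As in Section \ref{s:conv}, we conclude that $\kappa=0$. Thus $\Pmax=\{P:\lambda_P=0\}$, and Theorem \ref{t:gen} applies.
\end{proof}

\end{document}
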